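\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ix}{\mathcal X}\newcommand{\iy}{\mathcal Y}\newcommand{\iz}{\mathcal Z}
\newcommand{\ic}{\mathcal C}\newcommand{\iF}{\mathcal F}\newcommand{\ig}{\mathcal G}
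\newcommand{\iM}{\mathcal M}\newcommand{\iN}{\mathcal N}\newcommand{\iQ}{\mathcal Q}
\newcommand{\iT}{\mathcal T}\newcommand{\iW}{\mathcal W}\newcommand{\cO}{\mathcal O}
\newcommand{\bX}{\mathbf X}\newcommand{\bT}{\mathbf T}\newcommand{\bM}{\mathbf M}
\newcommand{\A}{\mathbb A}\newcommand{\GG}{\mathbb G}\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}

\begin{document}
\title[Reduction of stabilizers without stable points]{Canonical reduction of stabilizers for Artin stacks without stable points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the stability hypothesis from the reduction of stabilizers theorem of Edidin and Rydh. For every integral Artin stack $\ix$ with a good moduli space $\bX$ we construct a canonical sequence $\ix_n\to\dots\to\ix_0=\ix$, in which each stack is a dense open substack of a blowup of the previous one, such that (1) $\ix_n$ is a gerbe over a tame stack and (2) the coarse space of $\ix_n$ is projective over $\bX$. The generic stabilizer need not be reductive, and no linearization, norm or quotient presentation is chosen. When $\ix$ is smooth over a field, the centers can be taken smooth.

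Examples show that the theorem fails for non-reduced stacks, and fails if the good moduli space is replaced by a universally closed morphism whose fibers have a unique closed point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a reductive group $G$ act on a variety with a good quotient. Kirwan's partial desingularization \cite{Kir} starts from the assumption that the general orbit is closed. When this fails, the quotient may retain nothing of the space of orbits. For the scaling action of $\GG_m$ on $\A^n$ it is a point, whereas one would like to see $\mathbb P^{n-1}$. Changing the linearization helps in this example, at the price of a choice. It cannot help when the generic stabilizer is not reductive, as for $\SL_2$ acting on $\A^2$.

Edidin and Rydh \cite[Theorem 2.11]{ER} extended Kirwan's construction to Artin stacks with a \emph{stable} good moduli space $\pi\colon\ix\to\bX$. For reduced $\ix$, their sequence of saturated blowups ends with a gerbe over a tame stack. Stability is essential to the method, because their blowups do not change the generic fiber of $\pi$. Without it, the algorithm reaches a stack whose next saturated blowup is empty \cite[Examples 6.4, 6.5 and Remark 6.7]{ER}.

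We show (Theorem \ref{thm.main}) that the conclusion nevertheless holds with no stability assumption. For every integral noetherian stack $\ix$ with affine diagonal and good moduli space $\bX$, a canonical sequence of blowups and restrictions to dense open substacks leads to a gerbe $\ix_n$ over a tame stack, whose coarse space $\bX_n$ is projective over $\bX$. Thus $\bX_n$ is a canonical projective model of the space of general orbits, and the generic stabilizer extends flatly over it. The morphism $\ix_n\to\bX_n$ is a good moduli space exactly when the generic stabilizer is linearly reductive.

For smooth $\ix$ over a field, all centers can be taken smooth. If the generic stabilizer is also linearly reductive, the answer is explicit: the semistable locus of the anticanonical bundle has a stable good moduli space (Proposition \ref{prop.anticanonical}). This last statement holds over any base.

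The intrinsic and derived reductions of \cite{Sav,HRS} are also built from saturated blowups, and do not give birational models in the absence of stable points. Ib\'a\~nez N\'u\~nez \cite{IN1} combines saturated blowups with Kempf's optimal filtrations to stratify a stack with a good moduli space and a norm on graded points. We use the same two tools. Quotients of the resulting kind of strata are the subject of non-reductive GIT. Blowup procedures for graded unipotent groups acting on projective schemes in characteristic zero are given by B\'erczi, Doran, Hawes and Kirwan \cite{BDHK} and by Qiao \cite{Qia}. The introduction of \cite{BDHK} raises the possibility of a version of \cite{ER} without stability. On the stack side, Cooper and Modin \cite{CM} construct moduli spaces for stacks with an action of $\Theta=[\A^1/\GG_m]$ when the relative inertia is flat. They also report forthcoming work of Rydh on a reduction of stabilizers for ``non-reductive good moduli spaces'', which we have not seen.

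\subsection*{Outline of the proof of Theorem \ref{thm.main}}
We first construct a canonical birational morphism $\iM\to\ix$ from a stack of the required kind. It is converted into a sequence of blowups afterwards (Proposition \ref{prop.dominate}).

\subsubsection*{Cones and twisting}
If $\pi$ is not stable, then after a rigidification the generic point of $\ix$ has a canonical filtration. Its closure $\iF$ in the stack of filtrations is a modification of $\ix$. Locally over a stack of graded points, $\iF$ is the quotient of an affine cone by a graded unipotent group. Invariants of bounded degree give a morphism $\iF\to\iQ$, where $\iQ$ has a good moduli space, and this morphism is generically a gerbe.

The main construction (Proposition \ref{prop.extend}) extends this generic gerbe over a compactification. We blow up the compactification and let the equation of the exceptional divisor act on the cone. Each such twist removes the torsion in one degree of an associated graded algebra, and finitely many degrees suffice.

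\subsubsection*{The induction}
It remains to treat $\iQ$. A second optimal filtration moves us off the vertex of $\iQ$, and stabilizers away from the vertex are smaller. We conclude by induction on the maximal stabilizer dimension. The stable case is the theorem of Edidin and Rydh.

\subsection*{Conventions and notation}
As in \cite{ER}, stacks are noetherian with affine diagonal. The stacks of filtered and graded points are only locally noetherian. \emph{Integral} means reduced and irreducible, and closures of points carry the reduced structure. A \emph{projective} morphism is proper and representable and admits a relatively ample line bundle.

A construction attached to an integral stack $\ix$ over an algebraic space $S$ is \emph{functorial} if it commutes with isomorphisms, and with smooth base changes $S'\to S$ for which $\ix\times_SS'$ is integral. Steps that become isomorphisms are disregarded.

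\section{Partial blowups and statement of the main theorem}

\subsection{The stable case}\label{ss.recall}
Let $\pi\colon\ix\to\bX$ be a good moduli space. If $\ix$ is integral, we write $\xi$ for its generic point and $\zeta$ for the unique closed point of the generic fiber of $\pi$. Then $\pi$ is stable if and only if $\xi=\zeta$ \cite[Proposition 2.6]{ER}. We use the following results.

\begin{enumerate}
\item[(E1)] A finitely generated graded $\cO_\ix$-algebra $\mathcal A$ has a saturated Proj. It is open in $\Proj_\ix\mathcal A$, has good moduli space $\Proj_\bX\pi_*\mathcal A$, and commutes with base change on $\bX$ \cite[Propositions 3.4, 3.6]{ER}. For $\mathcal A=\bigoplus\chi^n$ with $\chi$ a line bundle, it is the semistable locus $\ix^{ss}(\chi)$.
\item[(E2)] The saturated blowup along $\ic$ is the saturated Proj of the Rees algebra. It is an isomorphism over $\bX\smallsetminus\pi(\ic)$, and strict transforms of closed substacks are their saturated blowups. It is the whole blowup if $\ix$ is reduced and all its points are stable \cite[Propositions 3.7, 3.11, 3.12]{ER}.
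\item[(E3)] \'Etale locally on $\bX$ we have $\ix=[W/\GL_N]$ with $W$ affine \cite[Theorem A.1]{ER}. A geometric fiber of $\pi$ is $[W/G]$, where $W$ is affine, $G$ is linearly reductive and the closed orbit is a fixed point $0$ \cite[Theorem 4.12]{AHR}.
\item[(E4)] If $\ix$ is reduced with stabilizers of constant dimension $r$, its inertia has a unique smooth closed subgroup $(I\ix)_0$ with connected $r$-dimensional fibers. Uniqueness holds for any group scheme with $r$-dimensional fibers over a reduced base \cite[Lemma B.4, Proposition B.6]{ER}.
\item[(E5)] If $\ix$ is integral and $\pi$ is stable, a functorial sequence of saturated blowups with nowhere dense centers ends with a gerbe over a tame stack. If $\ix$ is smooth over a base, so are the centers, and the exceptional divisor is snc \cite[Theorem 2.11, Proposition 8.5]{ER}.
\end{enumerate}

\subsection{Statement of the main theorem}
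\begin{definition}
A \emph{partial blowup} of $\ix$ is a dense open substack of the blowup of $\ix$ along a nowhere dense, possibly empty, closed substack.
\end{definition}

\begin{theorem}\label{thm.main}
Let $\ix$ be an integral Artin stack with good moduli space $\pi\colon\ix\to\bX$. There is a canonical sequence of partial blowups $\ix_n\to\dots\to\ix_0=\ix$ with the following properties.
\begin{enumerate}
\item[(1a)] $\ix_n$ is a gerbe over a tame stack. In particular, its stabilizers have constant dimension.
\item[(1b)] The coarse space $\bX_n$ of this tame stack is projective over $\bX$.
\item[(1c)] $\ix_n\to\bX_n$ is a good moduli space if and only if the generic stabilizer of $\ix$ is linearly reductive.
\item[(2a)] The sequence is functorial over $\bX$.
\item[(2b)] If $\pi$ is stable, it is the sequence of Edidin and Rydh.
\end{enumerate}
If $\ix$ is smooth over a field, there is a canonical sequence with these properties which also satisfies:
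\begin{enumerate}
\item[(3)] All centers and all $\ix_\ell$ are smooth, the exceptional divisor is snc, and $\bX_n$ has tame quotient singularities.
\end{enumerate}
\end{theorem}

\begin{example}
In characteristic zero, the result for $[\A^2/\SL_2]$ is the open substack $B\GG_a$, which has no good moduli space. So the stacks $\ix_\ell$ cannot all be required to have good moduli spaces, as they do in the stable case. We also do not claim that the maximal stabilizer dimension drops at every step.
\end{example}

\subsection{Models}
Fix an algebraic space $S$.
\begin{definition}
A \emph{projective gerbe} is an integral stack $\iM$ which is a gerbe over a tame stack whose coarse space $\bM$ is projective over $S$. It is \emph{good} if $\iM\to\bM$ is a good moduli space.

A \emph{chain} is a morphism with a given factorization into open immersions, affine morphisms of finite type and proper representable morphisms. A \emph{model} of an integral stack $\ix$ over $S$ is a birational chain $\iM\to\ix$ from a projective gerbe.
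\end{definition}

A gerbe over a projective gerbe is a projective gerbe, since gerbes are smooth and closed under composition. So is a non-empty blowup of a projective gerbe. Indeed, the center descends to the tame stack, where (E1) and (E2) apply. By (E2), blowing up also preserves goodness.

\begin{proposition}\label{prop.dominate}
A model $\iM\to\ix$ functorially determines a sequence of partial blowups $\ix_n\to\ix$ which factors through a sequence of blowups $\ix_n\to\iM$.
\end{proposition}
\begin{proof}
Let $\iM=\iy_r\to\dots\to\iy_0=\ix$ be the chain. Replace each $\iy_i$ by the schematic image of $\iM$. This preserves the type of each morphism. It also makes them birational, since $\iy_i\to\ix$ is separated and generically has a section with dense image. It suffices to treat $p\colon\iy_1\to\iy_0$, because we can then take strict transforms of the rest of the chain and use induction on $r$.

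An open immersion is a partial blowup. If $p$ is proper, Rydh's theorem \cite[Theorems A, 1.1]{Ryd} gives a sequence of blowups of $\iy_0$ which makes the strict transform of $p$ flat. Its centers lie over the non-flat locus, and it commutes with flat base change. A flat, proper, representable, birational morphism is an isomorphism.

If $p$ is affine we use N\'eron blowups. First blow up the reduced complement of the largest open over which $p$ is an isomorphism, and take strict transforms. Then $\cO_{\iy_0}\subset p_*\cO_{\iy_1}\subset\cO_{\iy_0}[1/f]$, where $f$ is a local equation of the exceptional divisor. Let $I=\cO_{\iy_0}\cap f\,p_*\cO_{\iy_1}$. Then $p$ factors through the partial blowup $\Spec\cO_{\iy_0}[I/f]$, and we repeat with the same $f$. After $i$ steps the algebra contains $p_*\cO_{\iy_1}\cap f^{-i}\cO_{\iy_0}$. By finite generation we reach $\iy_1$.
\end{proof}

\section{Cones and twisting}

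\subsection{Cones}
The stack $\Theta=[\A^1/\GG_m]$ of line bundles with a section is a monoid under tensor product. Suppose that $\Theta$ acts on $\iF$, that $B\GG_m$ acts on $\iz$, and that $g\colon\iF\to\iz$ is equivariant for $\Theta\to B\GG_m$. For every $t\colon\iT\to\iz$, the monoid $\A^1$ then acts on $\iF_t:=\iF\times_\iz\iT$ over $\iT$.

\begin{definition}
We call $g$ a \emph{cone} if $\iz$ has a smooth cover by morphisms $t\colon\Spec R\to\iz$ with $\A^1$-equivariant isomorphisms
\[
\iF_t\cong[\Spec A/U].
\]
Here $A=\bigoplus_{d\ge0}A_d$ is a finitely generated graded algebra with $A_0=R$, and the $R$-group $U$ is equivariantly a successive extension of copies of $\GG_a$ of positive weight. These presentations and their base changes are the \emph{charts}.
\end{definition}

An effective Cartier divisor $D\subset\iT$ is a $\iT$-point of $\Theta$. Its action gives a morphism $t(D)\colon\iT\to\iz$ and a morphism
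\[
\mu_D\colon\iF_t\to\iF_{t(D)},
\]
which is an isomorphism away from $D$. In a chart where $D=V(f)$, it is the action of $f\in\A^1(R)$. We call this \emph{twisting by $D$}.

\begin{lemma}\label{lem.invariants}
Let $g\colon\iF\to\iz$ be a cone with $\iF$ integral. Let $\iQ_d$ be the relative spectrum of the subalgebra of $g_*\cO_\iF$ generated in degrees $\le d$. For large $d$, the morphism $\iF\to\iQ_d$ is a gerbe over a dense open substack of $\iQ_d$.
\end{lemma}
\begin{proof}
This is Rosenlicht's argument. In a chart, $g_*\cO_\iF$ is $A^U$. As $A$ is reduced and of finite type, the total ring of fractions $L$ of $A^U$ is a finite product of fields, essentially of finite type over $R$. For large $d$ it is therefore a localization of the ring $B$ of $\iQ_d$, and $(A\otimes_BL)^U=L$.

Over each factor of $L$, a non-zero $U$-stable ideal contains a non-zero invariant, because $U$ is unipotent. Such an invariant is a unit. So the fiber of $\iF$ over that factor is a reduced stack with one point, hence a gerbe over its field of functions. Being a gerbe spreads out from the generic points of $\Spec B$.
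\end{proof}

We write $\iQ(\iF)$ for $\iQ_d$ with $d$ minimal. It is an integral affine cone of finite type over $\iz$, and we call its zero section the \emph{vertex}. If $\iz$ has a good moduli space, then $\iQ(\iF)$ has the same one, since the central $\GG_m$ of $\iz$ acts with non-zero weight in positive degrees.

\subsection{Flattening by scaling}\label{ss.scaling}
Let $R$ be a reduced noetherian ring with total ring of fractions $K$. Let $\Lambda$ be a faithfully flat $R$-algebra of finite type, and $P$ a finitely generated graded $R$-algebra with $P_0=R$. Let $\fa\subset P\otimes_R\Lambda_K$ be an ideal, not necessarily graded. Assume that its initial ideal, generated by the top degree parts of its elements, is extended from $P_K$. Let $N_K$ be the corresponding graded quotient of $P_K$, and assume that it has constant rank $h(d)$ in degree $d$, with $h(0)=1$.

Let $N$ be the image of $P$ in $N_K$. Let $C$ be the image of $P\otimes\Lambda$ in $(P\otimes\Lambda_K)/\fa$, with its filtration $C_{\le d}$ by degree. We have exact sequences
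\[
0\to\tau_d\to\gr_dC\to N_d\otimes_R\Lambda\to0,
\]
where $\tau_d$ is the $R$-torsion. We say that degree $d$ is \emph{settled} if $N_d$ is locally free and $\tau_d=0$. Degree $0$ is settled.

We consider two operations. \emph{Blowing up} replaces $\Spec R$ by an affine open $\Spec R'$ of a birational blowup, and $\Lambda$ by $\Lambda'=\Lambda\otimes_RR'$. \emph{Scaling} by a non-zero-divisor $f\in R$ replaces $\fa$ by the ideal
\[
\fa^f=\Bigl\{\sum a_j:\sum f^ja_j\in\fa\Bigr\}
\]
of $f\cdot V(\fa)$, where $a_j$ has degree $j$. Scaling does not change $N$.

\begin{lemma}\label{lem.scaling}\leavevmode
\begin{enumerate}
\item Both operations preserve settled degrees.
\item After blowing up $\Fitt_{h(d)}(N_d)$, the module $N_d$ is locally free.
\item Suppose that $N_d$ is locally free and that $J\subset\Ann_R(\tau_d)$ is an ideal with $JK=K$. After blowing up $J$ and scaling by a generator of $JR'$, degree $d$ is settled.
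\item There is a $d_0$, depending only on $h$ and the degrees of generators of $P$, such that if all degrees $\le d_0$ are settled, then all degrees are. In that case $C$ is faithfully flat over $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under a blowup, $N'_d$ is $N_d\otimes R'$ modulo torsion, so (2) is \cite[Lemme 5.4.3]{RG}. There are surjections
\[
\gr_dC\otimes_RR'\to\gr_dC'\to N'_d\otimes\Lambda'.
\]
If $N_d$ is locally free, then $N'_d=N_d\otimes R'$, so $\tau'_d$ is a quotient of $\tau_d\otimes R'$.

For scaling, suppose that $fa_d+a_{d-1}+\dots+a_0\in\fa$ with $a_j\in P_j\otimes\Lambda$ and $d\ge1$. Multiplying by $f^{d-1}$ shows that
\[
a_d+a_{d-1}+fa_{d-2}+\dots+f^{d-1}a_0\in\fa^f.
\]
So the new $\gr_dC$ is a quotient of the old one, and every element killed by $f$ maps to zero. This proves (1) and (3).

For (4), take $d_0$ from Lemma \ref{lem.hilbert}. Then for every $d$, all fibers of $\gr_dC$ over $\Spec\Lambda$ have dimension at most $h(d)$. The same follows for $N_d$, which is thus locally free of rank $h(d)$ because $R$ is reduced. Since $\gr_dC$ is locally generated by $h(d)$ elements and surjects onto $N_d\otimes\Lambda$, we get $\tau_d=0$. Finally, $C\cong\bigoplus\gr_dC$ is a projective $\Lambda$-module having $\Lambda$ as a summand.
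\end{proof}

\subsection{Extending a gerbe}
\begin{proposition}\label{prop.extend}
Let $\iF\to\iz$ be a cone over $S$, let $\iT$ be a projective gerbe, and let $t\colon\iT\to\iz$ be a morphism. Let $\iT^\circ\subset\iT$ be a dense open substack, and $\ig\subset\iF_t|_{\iT^\circ}$ a closed substack which is a gerbe over $\iT^\circ$. These data functorially determine
\begin{enumerate}
\item a sequence of blowups $\iT'\to\iT$, with induced morphism $t'\colon\iT'\to\iz$;
\item an effective Cartier divisor $D\subset\iT'$, pulled back from the coarse space $\bT'$;
\item a gerbe $\iM\to\iT'$ and an affine morphism $\iM\to\iF_{t'(D)}$ over $\iT'$, which $\mu_D$ identifies with $\ig\to\iF_t$ over a dense open substack of $\iT'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We run the following procedure twice. Suppose that each chart over a smooth $\Spec R\to\iT$ carries data as in \S\ref{ss.scaling}, and that twisting acts on these data by scaling. Suppose also that the ideals $\Fitt_{h(d)}(N_d)$ and $\Ann_R(\tau_d)$ descend to $\iT$ whenever all degrees $<d$ are settled. For $d=1,2,\dots$ in turn:
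\begin{enumerate}
\item[(a)] blow up $\Fitt_{h(d)}(N_d)$;
\item[(b)] blow up the ideal generated by $\Ann(\tau_d)\cap\cO_\bT$, and twist by the exceptional divisor.
\end{enumerate}
After each operation we keep the names $\iT$ and $t$. The ideal in (b) is non-zero because $\iT\to\bT$ is a homeomorphism. Its blowup maps to the corresponding blowup of $\bT$, so the exceptional divisor comes from the new coarse space. The original $\iT$ is covered by finitely many charts. By Lemma \ref{lem.scaling}, all degrees are settled after finitely many steps, and all later centers are empty. Every step commutes with smooth base change on $S$.

\smallskip\noindent\emph{Step 1: making the closure flat.}
Let $\iW\subset\iF_t$ be the schematic closure of $\ig$. In a chart take $P=A$ and $\Lambda=R$, and let $\fa$ be the ideal of $\ig$. Then $\iW=[\Spec C/U]$.

We check that the ideals descend. In the chart, the closure of $\{(s\cdot x,s):x\in\ig,\ s\ne0\}$ in $\iF_t\times\A^1$ is the spectrum of the Rees algebra $\bigoplus C_{\le d}s^d$. Its fiber at $s=0$ is therefore an intrinsic closed substack of $\iF_t$, given in the chart by $\gr C$.

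Let $[\Spec A'/U']$ be a second chart over the same ring. Then $\Spec A\times_{\iF_t}\Spec A'$ is a $\GG_m$-equivariant $U'$-torsor over $\Spec A$. It is equivariantly trivial, because line bundles on $[\Spec A/\GG_m]$ have no higher cohomology. By symmetry we get an isomorphism of graded $R$-modules
\[
\gr C\otimes_R\cO(U')\cong\gr C'\otimes_R\cO(U).
\]
Comparing the two pullbacks of one chart to $\Spec R\times_\iT\Spec R$ shows that $h(d)$ is the same at all generic points of $\Spec R$. If the degrees $<d$ are settled, the isomorphism shows that $\gr_dC$ and $\gr_dC'$ agree up to locally free summands. So they define the same two ideals.

After the procedure, $\iW\to\iT$ is faithfully flat.

\smallskip\noindent\emph{Step 2: making the relation flat.}
From now on $\iW$ is simply pulled back along blowups of $\iT$. A twist replaces the morphism $\phi\colon\iW\to\iF_t$ by $\mu_D\circ\phi$. Let $\Gamma$ be the schematic closure in $\iW\times_{\iF_t}\iW$ of the part over the generic point of $\iT$. It is affine over $\iW\times_\iT\iW$.

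In a chart, let $Y=\Spec C\to\iW$ be the smooth cover from Step 1. Take $P=\cO(U)$ and $\Lambda=\cO(Y\times_RY)$, and let $\fa$ be the ideal of
\[
\Gamma_K=\{(u,y_1,y_2):uy_1=y_2\}.
\]
Twisting by $V(f)$ changes the equation to $u(f\cdot y_1)=f\cdot y_2$, so it scales $\fa$ by $f$.

We verify the hypotheses of \S\ref{ss.scaling}. The scheme $\Gamma_K$ is stable under the action $(a,b)(u,y_1,y_2)=(bua^{-1},ay_1,by_2)$ of $U\times U$. Translations act trivially on $\gr\cO(U)$, because the comultiplication is graded. So the initial ideal of $\fa$ is stable under the action on $\Lambda_K$ alone. As $[\Spec\Lambda_K/(U\times U)]$ is a gerbe over $K$, this ideal is extended from $P_K$. Also $h(0)=1$, since $\ig$ is a gerbe.

The Rees algebra of $\cO(\Gamma)$ is the ring of the schematic image of
\[
\Gamma\times\A^1\to\Isom_{\iF_t}\bigl(s\cdot\phi(y_1),s\cdot\phi(y_2)\bigr).
\]
Hence $\gr_d\cO(\Gamma)$ is a coherent sheaf on the irreducible stack $\iW\times_\iT\iW$, independent of charts. It follows that $h(d)$ is constant and, by faithful flatness, that both ideals descend.

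After the procedure, $\Gamma\to\iW\times_\iT\iW$ is faithfully flat. We let $\iT'$ be the resulting stack and $D$ the sum of the pullbacks of all divisors used for twisting.

\smallskip\noindent\emph{Step 3: the gerbe.}
Choose a smooth cover $V\to\iW$ by an affine scheme, and let $\Gamma_V\subset V\times_{\iF_t}V$ be the pullback of $\Gamma$. The spaces $V$, $\Gamma_V$ and $\Gamma_V\times_V\Gamma_V$ are flat over $\iT$, so their generic parts are schematically dense. Thus $\Gamma_V$ is a subgroupoid. It is flat, so $\iM=[V/\Gamma_V]$ is algebraic, and it does not depend on $V$. Both $\iM\to\iT$ and its diagonal are faithfully flat of finite type, so $\iM$ is a gerbe over $\iT$. It maps to $\iF_t$ and is generically $\ig$.

That $\iM\to\iF_t$ is affine can be checked after the faithfully flat base change $Y\to\Spec R$. There $\iM=BH$, where $H\subset U_Y$ is the restriction of $\Gamma$ to the diagonal. Restricting the Rees algebra of $\cO(\Gamma)$ to the diagonal gives a $\GG_m$-stable closed subscheme $\widetilde H\subset U_Y\times\A^1$ with fiber $H$ at $s=1$. It is flat over $Y\times\A^1$ because all degrees are settled. It is generically a subgroup, hence a subgroup. By Lemma \ref{lem.affine}, the separated algebraic space $(U_Y\times\A^1)/\widetilde H$ is affine. So $U_Y/H$ is affine. Therefore $\iM\to BU$ is affine, and so is $\iM\to\iF_t$.
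\end{proof}

\begin{corollary}\label{cor.lift}
Let $\iF\to\iz$ be a cone over $S$ with $\iF$ integral. A model of $\iQ(\iF)$ functorially determines a model of $\iF$. If the first is good and the generic stabilizer of $\iF$ is linearly reductive, then the second is good.
\end{corollary}
\begin{proof}
Let $\iT\to\iQ=\iQ(\iF)$ be a model. Apply Proposition \ref{prop.extend} to $\ig=\iF\times_\iQ\iT^\circ$, for a small enough $\iT^\circ$. Then $\iM$ is a projective gerbe, and $\iM\to\iF_{t'(D)}\to\iF$ is an open immersion on a dense open substack.

To make this morphism a chain, it suffices to do so for $t'(D)$. The morphism $t'$ is a chain, and $t'(D)$ is the composition
\[
\iT'\to\iT'\times_S\bT'\xrightarrow{t'\times1}\iz\times_S\bT'\xrightarrow{\sim}\iz\times_S\bT'\to\iz.
\]
The first arrow is a closed immersion and the last is proper. The third is the action of the line bundle $\cO(D)$ on $\bT'$. Chains are separated and representable, so $\iM\to\iF$ is birational.

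The generic relative stabilizer of $\iM\to\iT'$ is a unipotent normal subgroup of the generic stabilizer of $\iF$. If the latter is linearly reductive, the former is trivial. The relative inertia is flat and separated, so in that case $\iM=\iT'$.
\end{proof}

\section{Filtrations of the generic point}

In this section $\ix$ is integral with good moduli space $\bX$.

\subsection{The cone of a filtration}
Let $\Filt(\ix)$ and $\Grad(\ix)$ be the stacks of maps from $\Theta$ and $B\GG_m$ to $\ix$, relative to $\bX$ \cite{HL}. Restriction to $1$ and to $0$ gives morphisms $\ix\leftarrow\Filt(\ix)\to\Grad(\ix)$. The monoids $\Theta$ and $B\GG_m$ act by precomposition.

\begin{lemma}\label{lem.filt}
Let $\iF$ be the closure of a point of $\Filt(\ix)$, and $\iz$ the closure of its image in $\Grad(\ix)$. Then $\iF\to\iz$ is a cone, $\iF\to\ix$ is proper and representable, and $\iz\to\ix$ is affine. The good moduli space of $\iz$ is finite over $\bX$.
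\end{lemma}
The last assertion is a case of \cite{IN2}.
\begin{proof}
The actions preserve $\iF$ and $\iz$, since these are closures of points. The rest is \'etale local on $\bX$, so let $\ix=[W/\GL_N]$. By \cite[Theorem 1.4.8]{HL},
\[
\Filt(\ix)=\coprod_\gamma[W_\gamma^+/P_\gamma],\qquad\Grad(\ix)=\coprod_\gamma[W_\gamma^0/L_\gamma].
\]
Here $\gamma$ runs over conjugacy classes of cocharacters, $W^0_\gamma\subset W_\gamma^+\subset W$ are the closed fixed and attracting subschemes, and $P_\gamma=U_\gamma\rtimes L_\gamma$ is the parabolic subgroup.

Thus $\iF$ is a finite disjoint union of stacks $[\Spec A/P_\gamma]$, with $A$ a graded quotient of $\cO(W^+_\gamma)$. The corresponding piece of $\iz$ is $[\Spec A_0/L_\gamma]$, and $[\Spec A/U_\gamma]$ is a chart. The assertions on $\iF\to\ix$ and $\iz\to\ix$ hold because $\GL_N/P_\gamma$ is projective and $\GL_N/L_\gamma$ is affine. Finally $A_0^{L_\gamma}=A^{P_\gamma}$ is finite over $\cO_\bX$, because $\iF\to\ix$ is proper and $\pi_*$ preserves coherence.
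\end{proof}

\subsection{Optimal filtrations}\label{ss.kempf}
Write a geometric generic fiber of $\pi$ as $[W/G]$ as in (E3), and let $v\in W$ be a rational point lying over $\xi$. A filtration of $v$ is a cocharacter $\gamma$ of $G$ for which $\lim_{s\to0}\gamma(s)v$ exists, up to conjugation by $P_\gamma$.

Suppose that we are given a vector bundle $E$ on the residual gerbe of $\zeta$ on which $G$ acts with finite kernel. For commuting cocharacters $\gamma,\delta$ with joint weight spaces $E_{ij}$, put
\[
\langle\gamma,\delta\rangle=\sum ij\dim E_{ij},\qquad|\gamma|^2=\langle\gamma,\gamma\rangle.
\]
This form is conjugation invariant and positive definite. Kempf's theorem \cite[Theorem 3.4, Corollary 3.5]{Kem} gives the following two statements. For the second, one applies it to the total space of $\chi^{-1}$ and its zero section.
\begin{enumerate}
\item[(K1)] If $v\ne0$, a unique primitive filtration of $v$ maximizes $m(\gamma)/|\gamma|$, where $m(\gamma)$ is the order of vanishing of the ideal of $0$ along $s\mapsto\gamma(s)v$. Its limit is $0$.
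\item[(K2)] Let $\chi$ be a line bundle on $\ix$, and let $\wt_\gamma\chi$ be the weight of $\gamma$ on the fiber of $\chi$ at the limit. Then $\xi\in\ix^{ss}(\chi)$ if and only if $\wt_\gamma\chi\ge0$ for all filtrations of $v$. Otherwise a unique primitive filtration minimizes $\wt_\gamma\chi/|\gamma|$.
\end{enumerate}
In both cases the stabilizer of $v$ lies in $P_\gamma$.

\begin{lemma}\label{lem.birational}
Let $\iF\subset\Filt(\ix)$ be the closure of the optimal filtration in \textup{(K1)} or \textup{(K2)}. Then $\iF\to\ix$ is birational.
\end{lemma}
\begin{proof}
Let $\Spec K\to\ix$ be a generic point of a smooth cover, and put $\Phi=\Filt(\ix)\times_\ix\Spec K$. Optimality is preserved by isomorphisms and by extensions of algebraically closed fields. By uniqueness, the generic point of $\iF$ has a single preimage in $\Phi$, and it is a closed point with residue field purely inseparable over $K$.

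In positive characteristic $G^0$ is diagonalizable. So $[W/G]$ has a finite \'etale cover which is the quotient of an affine scheme by a torus. The stack of filtrations of that cover is a disjoint union of closed substacks of it, and therefore $\Phi$ is unramified over $K$.

In every characteristic the point is thus $K$-rational. Closure commutes with smooth base change, so $\iF\times_\ix\Spec K=\Spec K$.
\end{proof}

\subsection{A canonical norm}
Let $\iy\subset\ix$ be the closure of $\zeta$. It surjects onto $\bX$, so every point of $\ix$ specializes to a point of $\iy$ in its own fiber.

\begin{proposition}\label{prop.prepare}
There are, functorially, a birational sequence of saturated blowups $\ix'\to\ix$ and a gerbe $\ix'\to\overline\ix$ with the following properties. The gerbe is a good moduli space morphism, $\overline\ix$ has the same good moduli space as $\ix'$, and the closure $\overline\iy$ of $\zeta$ in $\overline\ix$ carries a vector bundle $E$ on which all stabilizers act with finite kernel.
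\end{proposition}
\begin{proof}
The good moduli space $\iy\to\bX$ is stable. Apply (E5) to $\iy$, and make the saturated blowups of $\ix$ along the same centers. Then make one more, along the Fitting subscheme of $\iy$ which flattens the conormal sheaf of $\iy$ in $\ix$. By (E2), these steps do not change the generic fiber. We call the result $\ix'\supset\iy'$. The stack $\iy'$ has linearly reductive stabilizers of constant dimension. The pullback of the conormal sheaf, modulo torsion, is a vector bundle $E$ on $\iy'$.

The kernel of the action of a stabilizer on $E$ has constant dimension $r$. Indeed, $(I\iy')_0$ is a reductive group scheme. Its root datum and the weights of a maximal torus on $E$ are locally constant, and they determine this dimension.

\'Etale locally on $\bX'$, the bundle $E$ extends to a vector bundle $\widetilde E$ on $\ix'$. To see this, note that by (E3) and cohomological affineness, $E$ is a summand of $V|_{\iy'}$ for a vector bundle $V$ on $\ix'$. The finite $\cO_{\bX'}$-algebra $\End(V)$ surjects onto $\End(V|_{\iy'})$, so the idempotent lifts \'etale locally. Two extensions are locally isomorphic, since the identity of $E$ lifts and every point specializes into $\iy'$. Hence the kernels of the action of inertia on $\widetilde E$ glue to a closed subgroup $\mathcal K\subset I\ix'$.

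By semicontinuity the fibers of $\mathcal K$ have dimension at most $r$. On the geometric generic fiber $[W/G]$ we have $E=\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the ideal of $0$. The kernel of $G$ on $E$ is normal, hence linearly reductive, so it acts trivially on each $\cO(W)/\mathfrak m^i$. The ideal $\bigcap\mathfrak m^i$ is zero, because its support is closed, invariant and misses $0$. So this kernel acts trivially on $W$. Therefore all fibers of $\mathcal K$ have dimension $r$.

The frame bundle of $\widetilde E$ is reduced and has a good moduli space, and its inertia is the pullback of $\mathcal K$. By (E4) and descent we get a smooth closed normal subgroup $\iN\subset I\ix'$, contained in $\mathcal K$, with connected $r$-dimensional fibers. It is linearly reductive along $\iy'$. Reductivity is an open condition, so $\iN$ is a reductive group scheme. Moreover, either $\iN$ is a torus or $\ix'$ has characteristic zero.

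Let $\overline\ix$ be the rigidification of $\ix'$ by $\iN$ \cite[Appendix A]{AOV}. Then $\ix'\to\overline\ix$ is a gerbe and a good moduli space morphism. The diagonal of $\overline\ix$ is affine, because the quotient of an affine scheme by a free action of $\iN$ is affine. Pullback along a gerbe is exact and fully faithful, so $\overline\ix\to\bX'$ is a good moduli space. Finally, $E$ descends to $\overline\iy$, where the kernels are finite.
\end{proof}

\section{The proof of Theorem \ref{thm.main} in the general case}

\begin{theorem}\label{thm.model}
An integral stack $\ix$ with good moduli space $\bX$ has a functorial model over $\bX$. The model is good if the generic stabilizer is linearly reductive.
\end{theorem}
\begin{proof}
If $\pi$ is stable we use (E5). In general we use induction on the maximal dimension $n$ of a stabilizer. For $n=0$ the morphism $\pi$ is stable. So suppose that $\xi\ne\zeta$.

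A model of $\overline\ix$ pulls back to a model of $\ix'$, and hence gives one of $\ix$. Goodness is preserved. By Proposition \ref{prop.prepare} we may therefore assume that $\iy$ carries a vector bundle $E$ on which stabilizers act with finite kernel. This reduction does not increase $n$.

\smallskip\noindent\emph{The first cone.}
Let $\iF\to\iz$ be the cone of the filtration (K1), and put $\iQ=\iQ(\iF)$. By Lemmas \ref{lem.filt} and \ref{lem.birational} and Corollary \ref{cor.lift}, it suffices to construct a model of $\iQ$. The good moduli space of $\iQ$ is finite over $\bX$.

Let $\lambda$ be the central cocharacter of the stabilizers of $\iz$. It contracts the fibers of $\iQ\to\iz$ to the vertex. A point of $\iQ$ off the vertex is not fixed by $\lambda$, so its stabilizer does not contain the reduced identity component of the stabilizer of its image in $\iz$. Hence
\begin{equation}\tag{$*$}
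\text{stabilizers of $\iQ$ off the vertex have dimension at most $n-1$.}
\end{equation}
The generic point of $\iQ$ is off the vertex. Otherwise $\iF\to\iz$ would generically be a gerbe, the filtration would be split, and we would have $\xi=\zeta$.

The morphism $\iz\to\ix$ factors through $\iy$. The stack of graded points of a classifying stack over a field is topologically discrete, so the generic fiber of $\iz$ is a single point. A geometric generic fiber of $\iQ$ over its good moduli space is therefore $[W/G]$, where $G$ is the generic stabilizer of $\iz$ and $\lambda$ contracts $W$ to $0$. Let $v\ne0$ represent the generic point of $\iQ$.

On $\iz$ we have the weight decomposition $E=\bigoplus E_i$ for $\lambda$. Let $\chi_\lambda$ be the pullback to $\iQ$ of $\bigotimes(\det E_i)^{i}$. Then $\wt_\delta\chi_\lambda=\langle\delta,\lambda\rangle$ for every filtration $\delta$.

\smallskip\noindent\emph{Case 1: $v$ is $\chi_\lambda$-semistable.}
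At a point of the vertex, $\lambda$ lies in the stabilizer and has weight $|\lambda|^2\ne0$ on $\chi_\lambda$. So the dense open substack $\iQ^{ss}(\chi_\lambda)$ misses the vertex. By (E1) it has a good moduli space projective over $\bX$. By $(*)$ and induction it has a model, and this is a model of $\iQ$.

\smallskip\noindent\emph{Case 2: $v$ is $\chi_\lambda$-unstable.}
Let $\gamma$ be the filtration (K2), so that $\langle\gamma,\lambda\rangle<0$. Let $\iF_2\to\iz_2$ be its cone, with $\iF_2\to\iQ$ proper and birational. On $\iz_2$ the bundle $E$ is also graded by $\gamma$, which gives a line bundle $\chi_\gamma$ in the same way. Put
\[
\chi'=\chi_\lambda^{|\gamma|^2}\otimes\chi_\gamma^{-\langle\gamma,\lambda\rangle}.
\]

The generic point of $\iz_2$ is $\chi'$-semistable, by the classical argument of Kirwan, Ness and Ramanan--Ramanathan (see \cite{RR}). A filtration of this point is a cocharacter $\delta$ which commutes with $\gamma$ and has a limit at $\lim\gamma(s)v$. For $m\gg0$, the cocharacter $m\gamma+\delta$ is then a filtration of $v$. By optimality, $\langle\gamma+\epsilon\delta,\lambda\rangle/|\gamma+\epsilon\delta|$ has non-negative derivative at $\epsilon=0$. This says that
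\[
\wt_\delta\chi'=|\gamma|^2\langle\delta,\lambda\rangle-\langle\gamma,\lambda\rangle\langle\delta,\gamma\rangle\ge0.
\]

The cocharacter $\gamma$ is not a positive multiple of $\lambda$, since $\langle\gamma,\lambda\rangle<0$. It is not a negative multiple, since it has a limit at $v\ne0$. Now consider a point of $\iz_2$ over the vertex of $\iQ$. Its stabilizer contains $\lambda$, which acts on $\chi'$ with weight
\[
|\gamma|^2|\lambda|^2-\langle\gamma,\lambda\rangle^2>0.
\]
Here we use that the ranks of the joint weight spaces of $E$ are constant on $\iz_2$. So no such point is semistable.

Thus $\iz_2^{ss}=\iz_2^{ss}(\chi')$ is dense in $\iz_2$ and has a good moduli space projective over $\bX$. By $(*)$ its stabilizers have dimension at most $n-1$. Let $\iF_2^{ss}$ be the restriction of $\iF_2$ to it. The induction hypothesis applies to $\iQ(\iF_2^{ss})$, which is affine over $\iz_2^{ss}$ with the same good moduli space. Corollary \ref{cor.lift} then gives a model of $\iF_2^{ss}$, and hence of $\iQ$.

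\smallskip\noindent\emph{Goodness and functoriality.}
The generic stabilizers of $\iF$, $\iQ$, $\iF_2$ and $\iQ(\iF_2^{ss})$ are quotients of that of $\ix$. So the assertion on goodness follows from induction and Corollary \ref{cor.lift}.

Each auxiliary stack is dominated by a stack birational to $\ix$. It therefore remains integral after a smooth base change that keeps $\ix$ integral. The case distinctions, the filtrations and the minimal degree in Lemma \ref{lem.invariants} depend only on geometric generic fibers. All other steps commute with smooth base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}, \textup{(1a)--(2b)}]
If $\pi$ is stable, take the sequence (E5). Otherwise apply Proposition \ref{prop.dominate} to the model of Theorem \ref{thm.model}. Then $\ix_n$ is an iterated blowup of a projective gerbe, which gives (1a), (1b), (2a) and one direction of (1c). Conversely, the generic point of $\ix_n$ is closed in its fiber over $\bX_n$. So its stabilizer is linearly reductive if $\ix_n\to\bX_n$ is a good moduli space.
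\end{proof}

\section{The proof of Theorem \ref{thm.main} in the smooth case}

\subsection{Linearly reductive generic stabilizer}
\begin{proposition}\label{prop.anticanonical}
Let $\ix$ be smooth over an algebraic space $S$ and have a good moduli space. Let $\omega$ be the determinant of the cotangent complex of $\ix\to S$. If the generic stabilizers of the fibers of $\ix\to S$ are linearly reductive, then $\ix^{ss}(\omega^{-1})$ is dense in every fiber and its good moduli space is stable.
\end{proposition}
\begin{proof}
Semistable and stable points are compatible with base change on the good moduli space, so we may take $S=\Spec k$ with $k$ algebraically closed. By \cite[Theorem 4.12]{AHR} and \cite[Lemma 5.5, Remark 6.3]{ER}, we may further take $\ix=[V/G]$ for a representation $V$ of a linearly reductive group. Up to a character of finite order, $\omega^{-1}=\det V$. We must show that a geometric generic point $v$ is semistable, with orbit closed in the semistable locus. For this we may replace $G$ by its reduced identity component.

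In positive characteristic $G$ is now a torus. The product of the coordinates in a weight basis is an invariant section of $\det V$. Its non-vanishing locus is saturated in the semistable locus, and all orbits in it are closed.

In characteristic zero, suppose that the assertion fails. If $v$ is unstable, Kempf's theorem gives a filtration $\gamma$ of $v$ with $G_v\subset P_\gamma$ and $\wt_\gamma\det V<0$. If $v$ is semistable, apply Kempf's theorem in the affine open set where an invariant section is non-zero. We get $\gamma$ with $G_v\subset P_\gamma$ and $\wt_\gamma\det V=0$, whose limit $v_0$ is not in $Gv$.

Grade $V$ and $\fg$ by $\gamma$. The map $\fg\to V$, $x\mapsto xv$, sends $\fg_{\ge i}$ into $V_{\ge i}$. It is injective on $\fg_{\ge1}$, because $G_v\cap U_\gamma$ is a normal unipotent subgroup of the reductive group $G_v$. Since $v$ is generic, $G\times^{P_\gamma}V_{\ge0}\to V$ is smooth over $v$, so $V=V_{\ge0}+\fg v$. Therefore
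\[
\dim V_{\ge i}\ge\dim\fg_{\ge i}\quad(i\ge1),\qquad\dim V_{<i}\le\dim\fg_{<i}\quad(i\le0).
\]
Summing gives
\[
\wt_\gamma\det V=\sum_{i\ge1}\dim V_{\ge i}-\sum_{i\le0}\dim V_{<i}\ \ge\ \wt_\gamma\det\fg=0.
\]
So $v$ is semistable and equality holds throughout. In particular $\dim V_{\ge1}=\dim U_\gamma$. The orbit $U_\gamma v\subset v_0+V_{\ge1}$ is closed, as $U_\gamma$ is unipotent, and it has full dimension. Hence it contains $v_0$, a contradiction.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm.main}\textup{(3)}]
If $\pi$ is stable, use (E5). If it is not, but the generic stabilizer is linearly reductive, restrict to $\ix^{ss}(\omega^{-1})$ and then use (E5). This covers positive characteristic, where subgroups of linearly reductive groups are linearly reductive.

In the remaining case the characteristic is zero. We use functorial principalization \cite{BM}: on a smooth variety with an ordered snc boundary, a non-zero ideal is made invertible by blowups in smooth centers, which lie over its zero locus and have normal crossings with the boundary. This commutes with smooth morphisms, so it applies to stacks.

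Let $\ix_\ell$ be the sequence of Section 5, with centers $\ic_\ell$. Starting with $\ix'_0=\ix$, we construct smooth stacks $\ix'_\ell$ with sequences of blowups $\ix'_\ell\to\ix_\ell$. Principalize the pullback of the ideal of $\ic_\ell$ to $\ix'_\ell$, taking the earlier exceptional divisors as boundary. The result maps to the blowup of $\ix_\ell$ along $\ic_\ell$. This map is again a sequence of blowups, since blowups of ideals commute with one another. Let $\ix'_{\ell+1}$ be the preimage of $\ix_{\ell+1}$.

Then $\ix'_n\to\ix$ is a functorial sequence of partial blowups in smooth centers, and $\ix'_n$ is a smooth projective gerbe. The tame stack under it is smooth, so its coarse space has tame quotient singularities.
\end{proof}

\begin{remark}
Over an arbitrary base $S$, Proposition \ref{prop.anticanonical} and \cite[Theorem 2.11]{ER} give centers smooth over $S$ whenever the generic stabilizers of the fibers are linearly reductive. For other generic stabilizers we have proved smoothness of the centers only over a field.
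\end{remark}

\section{The remaining hypotheses}

We work over an algebraically closed field $k$ of characteristic zero. The first example shows that reducedness, which \cite{ER} does not require, is needed once stability is dropped.

\begin{example}
Let $\GG_a$ act on $T=\Spec k[x,\epsilon]/(\epsilon^2)$ by $x\mapsto x+u\epsilon$. The stack $[T/\GG_a]$ is quasi-affine over $B\SL_2$. So it is a dense open substack of an irreducible stack $\ix=[W/\SL_2]$ with $W$ affine of finite type. Every non-empty open substack of $[T/\GG_a]$ has infinitely many points, but its functions are constant modulo $\epsilon$. Hence no stack birational to $\ix$ maps homeomorphically to an algebraic space.
\end{example}

Since the output of Theorem \ref{thm.main} need not have a good moduli space, one may hope to weaken this hypothesis on the input. A natural substitute is that $\pi$ be universally closed, with $\pi_*\cO_\ix=\cO_\bX$ and a unique closed point in each geometric fiber. The theorem is false in that generality, even for smooth quotient stacks.

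\begin{example}
Let $Y$ be the variety of complete flags in $k^5$ and $N\subset\GL_5$ the upper unitriangular group. Let $U\subset N$ be the normal subgroup given by $x_{12}=x_{23}=x_{34}=x_{45}$, and put $\ix=[Y/U]$. Then $\ix\to\Spec k$ is universally closed and $\ix$ has only constant functions. It has a unique closed point, because closed $U$-orbits are fixed points and $U$ contains a regular unipotent element. The group $N/U\cong\GG_a^3$ acts on $\ix$, and the big cell gives a dense open substack isomorphic to $N/U$.

Suppose that a sequence of partial blowups satisfies (1a) and (1b) and is invariant under the automorphisms of $\ix$. Then $\ix_n=[Y_n/U]$ for an $N$-variety $Y_n$. The $U$-stabilizers on $Y_n$ are finite, hence trivial, so $\ix_n$ is a projective variety. By Borel's theorem, $N/U$ fixes a point of it. The $N$-stabilizer of a preimage in $Y_n$ maps isomorphically to $N/U$.

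The Lie algebra of this stabilizer is abelian, and the superdiagonals of its elements span a space of dimension $3$. But commuting strictly upper triangular matrices have proportional vectors $(x_{12},x_{23})$ and proportional vectors $(x_{34},x_{45})$. So the span has dimension at most $2$, a contradiction.
\end{example}

\appendix
\section{Two lemmas on graded algebras}

The first lemma is a form of a finiteness result of Haiman and Sturmfels \cite[\S3]{HS}.

\begin{lemma}\label{lem.hilbert}
Fix positive degrees for variables $x_1,\dots,x_m$ and a function $h\colon\mathbb N\to\mathbb N$. There is a $d_0$ with the following property. Over any field, if the Hilbert function of a graded quotient of the polynomial ring equals $h$ in degrees $\le d_0$, then it is at most $h$ in all degrees.
\end{lemma}
\begin{proof}
Passing to initial ideals for a term order, we need only consider monomial ideals, so the field plays no role. Suppose that $I_d$ is a counterexample for $d_0=d$, for every $d$. There are finitely many monomials in each degree, so a subsequence stabilizes in every degree. Its limit is a monomial ideal $I$ whose quotient has Hilbert function $h$. As $I$ is finitely generated, it is contained in some $I_d$. This contradicts the choice of $I_d$.
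\end{proof}

The second is a case of the affineness of attractors, due to Drinfeld and Richarz, which is used for a similar purpose in \cite{CM}. We give a direct proof.

\begin{lemma}\label{lem.affine}
Let $A$ be a finitely generated graded algebra over a noetherian ring $R=A_0$. Let $Y$ be a separated algebraic space of finite type over $R$ with a $\GG_m$-action. If there is an equivariant faithfully flat $R$-morphism $\Spec A\to Y$, then $Y$ is affine.
\end{lemma}
\begin{proof}
Write $\Spec A\times_Y\Spec A=\Spec A'$, where $A'$ is a graded quotient of $A\otimes_RA$. Let $B$ be the equalizer of $A\rightrightarrows A'$. Let $J\subset\cO_Y$ be the ideal of the section given by the vertex. Its thickenings are affine, say $V(J^n)=\Spec B^{(n)}$. By flat descent, $B^{(n)}$ is the equalizer of $A/J^nA\rightrightarrows A'/J^nA'$. The ideals $J^nA$ and $J^nA'$ lie in degrees $\ge n$, so $B^{(n)}$ and $B$ agree in degrees $<n$. Letting $n$ grow gives $A'=A\otimes_BA$.

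The graded pieces of $P=A/JA$ are finite projective $R$-modules and $P_0=R$. Choose a graded splitting $P\to A$. The map $B^{(n)}\otimes_RP\to A/J^nA$ of flat $B^{(n)}$-modules is bijective modulo the nilpotent ideal $J$, hence bijective. Letting $n$ grow gives $A\cong B\otimes_RP$. So $A$ is faithfully flat over $B$, and $B$ is noetherian. Both $Y$ and $\Spec B$ are thus the fppf quotient of $\Spec A$ by $\Spec A'$.
\end{proof}

\end{document}
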